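\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathcal R}
\newcommand{\lb}[1]{\mathsf{#1}}
\newcommand{\End}{\lb{end}}
\newcommand{\crash}{\lb{crash}}
\newcommand{\snd}{{\oplus}}
\newcommand{\rcv}{{\&}}
\newcommand{\tr}[2]{#1{\to}#2{:}\,}
\newcommand{\view}[2]{#1{\upharpoonright}#2}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\assoc}{\sqsubseteq_{\R}}

\title{Global Types Characterise Liveness\\ under Asynchrony and Crash-Stop Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

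\begin{document}
\maketitle

\begin{abstract}
Barwell, Hou, Yoshida and Zhou proved that the local types projected from a
global type with crash handling branches are safe, deadlock-free and live, when
communication is asynchronous and unreliable roles may crash. We turn this
implication into an equivalence. We define an association between typing
contexts and global types, checked one role at a time, and prove that under every
reliability assumption a context is live \emph{if and only if} it is associated
with some, possibly non-regular, global type. The association needs no merge
operator and allows messages to be reordered.

The known synchronous equivalence uses regular global types and projection
followed by subtyping. We prove that neither feature can be kept under
asynchrony, even without crashes, although regular global types suffice for
regular contexts that are existentially bounded. Finally, we give a projection
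that implements every implementable regular global type with crashes.
Implementability is coNP-complete, and is in NL for a fixed number of unreliable
roles.
\end{abstract}

\section{Introduction}

\paragraph*{Background}
Multiparty session types (MPST) offer two ways to verify a message-passing
system. The \emph{top-down} way starts from a global type and checks each role
against it separately~\cite{HYC08}. The \emph{bottom-up} way starts from a
context of local types and checks their joint behaviour~\cite{SY19}. Barwell
\emph{et al.}~\cite{BHYZ25} gave a top-down theory for asynchronous systems in
which every role outside a set $\R$ of reliable roles may crash. Their main
theorem~\cite[Thm.~4.31]{BHYZ25} says that synchronous subtypes of the inductive
projections of a global type are $\R$-safe, $\R$-deadlock-free and $\R$-live. The
condition is sufficient, but it is not necessary.

For systems \emph{without} crashes more is known. Pischke, Masters and
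Yoshida~\cite{PMY25} prove the same implication for coinductive projection and
the precise asynchronous subtyping of~\cite{GPPSY21}. Pischke and
Yoshida~\cite{PY26} prove a converse for \emph{synchronous} communication: every
safe and live context consists of subtypes of the projections of a regular global
type. Li \emph{et al.}~\cite{LSWZ23,LSWZ25} determine which global types can be
implemented.

\paragraph*{This Paper}
We ask whether global types account for all live contexts when communication is
asynchronous and roles may crash. Our answer has three parts.
\begin{enumerate}[leftmargin=*]
\item \emph{An equivalence.} We define a relation $\Gamma\assoc G$ that contains
the association of~\cite{BHYZ25} and still constrains each role separately. For
every $\R$ and every context $\Gamma$,
\[
\Gamma \text{ is $\R$-live}\quad\Longleftrightarrow\quad
\Gamma\assoc G\text{ for some global type } G
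\qquad\text{(Theorem~\ref{thm:main}).}
\]
Here $G$ is a possibly non-regular tree built from the usual constructors. It can
be chosen regular when $\Gamma$ is regular and existentially bounded.
\item \emph{Two impossibility results.} The asynchronous analogue of the theorem
of~\cite{PY26} is false. Some live context with three roles and no recursion is
not obtained from any global type by projection and asynchronous subtyping
(Theorem~\ref{thm:noproj}). Some regular live context is not associated with any
regular global type (Theorem~\ref{thm:noreg}).
\item \emph{A complete projection.} For regular global types with crashes we give
a condition that is necessary and sufficient for implementability, and a
projection that succeeds whenever it holds (Theorem~\ref{thm:impl}). Deciding the
condition is coNP-complete (Theorem~\ref{thm:conp}).
\end{enumerate}
Like the theorem that they improve, these results concern types. We do not
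redevelop the typing of processes.

\paragraph*{Outline}
\textbf{Section~\ref{sec:overview}} explains the main ideas on three examples.
\textbf{Section~\ref{sec:types}} fixes the types and their semantics.
\textbf{Section~\ref{sec:assoc}} defines association and establishes the
equivalence. \textbf{Section~\ref{sec:limits}} gives the impossibility results,
and \textbf{Section~\ref{sec:complete}} the complete projection.
\textbf{Section~\ref{sec:related}} covers related work and
\textbf{Section~\ref{sec:conclusion}} concludes. Full proofs are in the appendix.

\section{Overview}\label{sec:overview}

\paragraph*{Checking a Role without Projecting}
In the following context all roles are reliable. A scheduler $s$ tells each of
$p$ and $q$ whether to send first ($0$) or to wait first ($1$):
\begin{equation}\label{eq:three}
\begin{aligned}
\Gamma_0(s)&=p\snd\{0.\,q\snd\{0.\End,\ 1.\End\},\ \ 1.\,q\snd 0.\End\},\\
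\Gamma_0(p)&=s\rcv\{0.\,q\snd a.\,q\rcv b.\End,\ \ 1.\,q\rcv b.\,q\snd a.\End\},\\
\Gamma_0(q)&=s\rcv\{0.\,p\snd b.\,p\rcv a.\End,\ \ 1.\,p\rcv a.\,p\snd b.\End\}.
\end{aligned}
\end{equation}
The context is live, because $s$ never tells both to wait. Put
$A=\tr pq a.\,\tr qp b.\End$ and $B=\tr qp b.\,\tr pq a.\End$. A natural global
type for $\Gamma_0$ is
\[
G_0=\tr sp\{0.\,\tr sq\{0.A,\ 1.A\},\ \ 1.\,\tr sq 0.B\}.
\]
It has no projection onto $q$: after receiving $0$, role $q$ waits first in one
branch and sends first in another. Yet $\Gamma_0(q)$ refines both behaviours,
since it is safe to send early. We therefore compare a local type directly with
every behaviour that the other roles can impose on it. We call these behaviours
\emph{slices}, and we never merge them.

\paragraph*{Reordering in the Presence of Crashes}
Precise asynchronous subtyping~\cite{GPPSY21} may swap two outputs to different
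roles. This is unsound if the sender can crash. Let $p$ be the only unreliable
role in
\[
\tr pq\{a.\,\tr qr\lb{ok}.\,\tr pr\{b.\End,\ \crash.\End\},\ \
\crash.\,\tr qr\lb{ko}.\End\}.
\]
This type is projectable in~\cite{BHYZ25}, and $p$ gets the type
$q\snd a.\,r\snd b.\End$. Suppose that $p$ follows $r\snd b.\,q\snd a.\End$
instead, and crashes between the two outputs. Then $r$ receives $\lb{ko}$ and
terminates with $b$ in its queue. Our subtyping therefore makes an unreliable role
keep the order of its outputs. All other reorderings remain available.

\paragraph*{Crashes Are Permanent}
Here a reliable monitor $m$ reports on an unreliable worker $w$ to a reliable
client $c$, and checks once more after detecting a crash:
\[
\mu t.\,\tr wm\{\lb{beat}.\,\tr mc\lb{up}.t,\ \
\crash.\,\tr mc\lb{down}.\,\tr wm\{\lb{beat}.\,\tr mc\lb{up}.t,\ \crash.\End\}\}.
\]
The projection of~\cite{BHYZ25} onto $c$ is undefined, since after $\lb{down}$ it
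must merge an input with $\End$. But a crashed worker sends no further
$\lb{beat}$, so $c$ may simply terminate. A complete projection must therefore
remember which roles have crashed. This is the source of the coNP-hardness in
Section~\ref{sec:complete}.

\section{Session Types and Their Crash-Stop Semantics}\label{sec:types}

\subsection{Global and Local Types}
Fix a finite set of roles and a subset $\R$ of \emph{reliable} roles. A label is
either $\crash$ or \emph{ordinary}. We regard payload types as part of labels.
Local and global types are the possibly infinite trees generated by
\[
T::=\End\mid q\snd\{m_i.T_i\}_{i\in I}\mid q\rcv\{m_i.T_i\}_{i\in I}
\qquad\quad
G::=\End\mid \tr pq\{m_i.G_i\}_{i\in I}
\]
where $I$ is finite and non-empty and the $m_i$ are distinct. An internal choice
($\oplus$) has only ordinary labels. A transmission from $p$ to $q$ has $p\ne q$,
has some ordinary label, and has the label $\crash$ if $p\notin\R$. (Without this
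last requirement, the removal of a crashed sender in~\cite{BHYZ25} is undefined.)
An external choice ($\&$) may offer $\crash$ alone. Adding an unused label brings
such a choice into the syntax of~\cite{BHYZ25}.

A type is \emph{regular} if it has finitely many distinct subtrees, that is, if
it is denoted by a closed contractive $\mu$-term. A \emph{context} $\Gamma$ gives
each role $p$ a local type in which $p$ does not occur. It is regular if all its
types are.

A \emph{word} of $T$ is the finite or infinite sequence of actions $q!m$ and
$q?m$ read from the root of $T$. It is a \emph{branch} if it is infinite or leads
to $\End$. We write $T/u$ for the subtree reached by a finite word $u$, and
$\preceq$ for the prefix order. For a word $w$, the sequences $\inp_q(w)$ and
$\out_q(w)$ list the labels received from and sent to $q$, and $\out(w)$ is the
subsequence of all output actions.

\subsection{Semantics of Configurations}
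We use the semantics of~\cite[Def.~4.18]{BHYZ25}. A configuration gives each role
a local type or $\lb{stop}$, and each ordered pair of roles a FIFO queue. A role
$p$ has the following transitions.
\begin{itemize}[leftmargin=*,itemsep=0pt]
\item At $q\snd\{m_i.T_i\}_i$ it may \emph{send} any $m_k$ and continue as $T_k$.
The message joins the queue from $p$ to $q$, or is lost if $q$ has crashed.
\item At $q\rcv\{m_i.T_i\}_i$ it may \emph{receive} $m_k$ from the head of the
queue from $q$ to $p$, and continue as $T_k$. If that queue is empty, $q$ has
crashed and $m_k=\crash$, it may \emph{detect} the crash and continue as $T_k$.
\item If $p\notin\R$ and its type is neither $\End$ nor $\lb{stop}$, it may
\emph{crash}. It becomes $\lb{stop}$ and its incoming queues are discarded.
\end{itemize}

A \emph{run} of $\Gamma$ is a finite or infinite sequence of transitions starting
from $\Gamma$ with empty queues. It is \emph{fair} if every role that can send,
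receive or detect subsequently makes some transition. An enabled transition stays
enabled until its role moves. Hence round-robin scheduling extends every finite
run to a fair run with no further crashes.

\begin{definition}[Context Properties {\cite[Defs.~4.24--4.28]{BHYZ25}}]
A context is \emph{$\R$-safe} if no run reaches an external choice whose queue
begins with a label that it does not offer, or whose queue is empty, whose sender
has crashed and which does not offer $\crash$. It is \emph{$\R$-deadlock-free} if
it is $\R$-safe and every reachable configuration without transitions has only
the types $\End$ and $\lb{stop}$ and no queued messages. It is \emph{$\R$-live} if
it is $\R$-safe and, in every fair crash-free continuation of a finite run, every
queued message is received and every pending external choice is resolved.
\end{definition}

The \emph{history} $h_p$ of $p$ in a run is the word of $\Gamma(p)$ that $p$
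performs, a detection being recorded as $q?\crash$. A \emph{survivor} is a role
that never crashes. The \emph{outcome} of a run is the pair $((h_p)_p,K)$, where
$K$ is the set of roles that crash. A run is \emph{successful} if, for each
survivor $p$, the history $h_p$ is a branch of $\Gamma(p)$ and $p$ receives every
message sent to it. Success depends only on the outcome.

\begin{lemma}[Liveness via Runs]\label{lem:runs}
A context is $\R$-live iff all its fair runs are successful. In that case it is
also $\R$-safe and $\R$-deadlock-free.
\end{lemma}
\begin{proof}
A run contains finitely many crashes. See Appendix~\ref{app:types}.
\end{proof}

\subsection{Semantics of Global Types}

\begin{definition}[Paths and Views]
A \emph{path} of $G$ is a finite or infinite sequence of \emph{events} $\tr pq m$
read from the root of $G$, subject to one condition: if an event has sender $p$
and label $\crash$, then $p\notin\R$ and all later events with sender $p$ have
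label $\crash$. We then say that $p$ \emph{fails} in the path.

A path is \emph{complete} if it is infinite or leads to $\End$. Otherwise it has
a \emph{next transmission}. The \emph{view} $\view xp$ of a path $x$ records
$q!m$ for each event $\tr pq m$ and $q?m$ for each event $\tr qp m$. If $p$
fails, the view stops just before the first $\crash$ event with sender $p$. A
\emph{$p$-point} is a path in which $p$ does not fail, whose view for $p$ is
finite, and which is complete or has a next transmission involving $p$.
\end{definition}

By the requirements on transmissions, every finite path extends to a complete
path in which no further role fails. In particular, a finite path in which $p$
does not fail extends to a $p$-point with the same view.

\begin{remark}[Paths and Global Transitions]
We use neither the transition system on global types of~\cite{BHYZ25} nor the
operational correspondence stated for it. As printed, its rule
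\textsc{GR-Ctx-ii} asks unselected branches to move as well. For the type
$\tr pq\{a.\,\tr pq c.\End,\ b.\,\tr pq d.\End\}$ it therefore does not let $p$
send $c$ while $a$ is in transit, although the projected context can do so.
\end{remark}

\section{Association and Liveness}\label{sec:assoc}

\subsection{Subtyping, Slices and Association}
Write $u\trianglelefteq v$ if $\inp_r(u)\preceq\inp_r(v)$ for every role $r$. An
\emph{output resolution} of a local type keeps exactly one alternative at each
internal choice of the tree. An \emph{input resolution} does the same at each
external choice.

\begin{definition}[Asynchronous Subtyping with Crashes]\label{def:sub}
For words $w$ and $w'$, we write $w\lesssim_p w'$ if the following hold for every
role $q$.
\begin{enumerate}[label=(R\arabic*),leftmargin=*,itemsep=0pt]
\item $\out_q(w)=\out_q(w')$. If $p\notin\R$, then also $\out(w)=\out(w')$.
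\item $\inp_q(w)\preceq\inp_q(w')$, and all remaining labels of $\inp_q(w')$ are
$\crash$.
\item If $u\cdot q!m\preceq w$, $u'\cdot q!m\preceq w'$ and
$\out_q(u)=\out_q(u')$, then $u\trianglelefteq u'$.
\end{enumerate}
We write $T\leqslant_p T'$ if, for every output resolution $U$ of $T$ and every
input resolution $V$ of $T'$, some branches $w$ of $U$ and $w'$ of $V$ satisfy
$w\lesssim_p w'$.
\end{definition}

Clause (R3) says that no output waits for more inputs than it is entitled to.
Clause (R2) lets a role ignore a crash, but never a message. The relation
$\leqslant_p$ is reflexive, because an output resolution and an input resolution
of one type share a branch.

\begin{remark}[Precise Subtyping]\label{rem:precise}
The quantification over resolutions is due to Ghilezan
\emph{et al.}~\cite{GPPSY21}. For $p\in\R$, and leaving payload subtyping aside,
their relation is contained in $\leqslant_p$. Indeed, their refinement rules
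match the first action of $w$ with the first action of $w'$ that has the same peer
and direction. They let an input overtake only inputs, and their side conditions
stop an action of $w'$ from being postponed for ever.
\end{remark}

\begin{definition}[Slices and Association]
A \emph{$p$-slice} of $G$ is a set $S$ of paths generated from the empty path as
follows. If $x\in S$ and the next sender is $p$, add all extensions of $x$ by one
event with an ordinary label. If the next sender is another role, add exactly one
path that extends $x$ by one event. An infinite path is in $S$ if all its finite
prefixes are. The views of the complete paths of $S$ are the branches of a local
type $\view Sp$, whose external choices are singletons.

A context $\Gamma$ is \emph{associated} with $G$, written $\Gamma\assoc G$, if
$\Gamma(p)\leqslant_p\view Sp$ for every role $p$ and every $p$-slice $S$.
\end{definition}

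Explicitly, for each output resolution $U$ of $\Gamma(p)$ and each $p$-slice $S$,
there must be a branch $w$ of $U$ and a complete path $\pi\in S$ with
$w\lesssim_p\view\pi p$. This condition mentions no local type except
$\Gamma(p)$. For example, $\Gamma_0\assoc G_0$ in Section~\ref{sec:overview}.

To compare association with earlier definitions, we isolate what it means for a
local type to follow $G$ without reordering.

\begin{definition}[Projections]\label{def:proj}
A local type $T$ is \emph{a projection} of $G$ onto $p$ if the following hold for
every $p$-point $x$ whose view $u$ is a word of $T$.
\begin{enumerate}[label=(P\arabic*),leftmargin=*,itemsep=0pt]
\item If the next transmission is from $p$ to $q$, then $T/u$ is an internal
choice towards $q$, all of whose labels occur in that transmission.
\item If the next transmission is from $q$ to $p$, then $T/u$ is an external
choice from $q$ that offers every $m$ for which $x\cdot(\tr qp m)$ is a path.
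\item If $x$ is complete, then $T/u=\End$.
\end{enumerate}
\end{definition}

\begin{proposition}[Association by Projection]\label{prop:proj}\leavevmode
\begin{enumerate}[leftmargin=*,itemsep=0pt]
\item If for every $p$ there is a projection $T_p$ of $G$ onto $p$ with
$\Gamma(p)\leqslant_p T_p$, then $\Gamma\assoc G$.
\item If $\Gamma$ is associated with $G$ in the sense
of~\cite[Def.~4.19]{BHYZ25}, then each $\Gamma(p)$ is a projection of $G$ onto
$p$. Hence $\Gamma\assoc G$.
\end{enumerate}
\end{proposition}
\begin{proof}
Each slice selects an input resolution of a projection. See
Appendix~\ref{app:proj}.
\end{proof}

\subsection{Properties Guaranteed by Association}

\begin{theorem}[Conformance]\label{thm:conf}
Let $\Gamma\assoc G$, and let $\rho$ be a fair run of $\Gamma$ with histories
$h_p$. Then $G$ has a complete path $\pi$ such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=0pt]
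\item $\out_q(h_p)=\out_q(\view\pi p)$ for all $p$ and $q$;
\item every role that fails in $\pi$ crashes in $\rho$;
\item for each survivor $p$, the word $h_p$ is a branch of $\Gamma(p)$ and
$h_p\lesssim_p\view\pi p$.
\end{enumerate}
In particular, $\rho$ is successful.
\end{theorem}
\begin{proof}
We walk down $G$ and read each choice from the histories in $\rho$. See
Appendix~\ref{app:conf}.
\end{proof}

\subsection{Global Types for Live Contexts}
We call $\Gamma$ \emph{existentially bounded} if there is an $N$ such that every
fair run has the same outcome as some run in which no queue ever holds more than
$N$ messages. Other runs may still fill the queues without bound.

\begin{theorem}[Synthesis]\label{thm:synth}
If $\Gamma$ is $\R$-live, then $\Gamma\assoc G$ for some global type $G$. If
$\Gamma$ is regular, then $G$ can be chosen computable. If $\Gamma$ is regular
and existentially bounded, then $G$ can be chosen regular.
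\end{theorem}
\begin{proof}
We record the sends and detections of a round-robin scheduler. See
Appendix~\ref{app:synth}.
\end{proof}

\begin{theorem}[Characterisation of Liveness]\label{thm:main}
For every set $\R$ of reliable roles, a context $\Gamma$ is $\R$-safe,
$\R$-deadlock-free and $\R$-live if and only if $\Gamma\assoc G$ for some global
type $G$.
\end{theorem}
\begin{proof}
Combine Lemma~\ref{lem:runs} with Theorems~\ref{thm:conf} and~\ref{thm:synth}.
\end{proof}

By Proposition~\ref{prop:proj}(2), the `if' direction
contains~\cite[Thm.~4.31]{BHYZ25}.

\section{Limits of the Top-Down Approach}\label{sec:limits}

Theorem~\ref{thm:main} departs from the synchronous theorem of~\cite{PY26} in two
ways: it uses slices in place of projections, and it admits non-regular global
types. We show that neither departure can be undone. In this section all roles
are reliable.

\begin{theorem}[Projection and Subtyping Are Incomplete]\label{thm:noproj}
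The context $\Gamma_0$ of~\eqref{eq:three} is live. However, no global type,
regular or not, has projections $T_r$ with $\Gamma_0(r)\leqslant_r T_r$ for all
roles $r$.
\end{theorem}
\begin{proof}
When both roles receive $0$, each of $a$ and $b$ would have to precede the other.
See Appendix~\ref{app:limits}.
\end{proof}

The coinductive full-merging projections of a balanced global type are
projections in our sense (Appendix~\ref{app:proj}). By Remark~\ref{rem:precise},
combining them with precise asynchronous subtyping, as in~\cite{PMY25}, therefore
misses $\Gamma_0$.

For the second result, take the roles $p_1,q_1,p_2,q_2,r$ and the context
\begin{align*}
\Gamma_1(p_i)&=q_i\snd a.\,\mu t.\,q_i\rcv\{a.\,q_i\snd a.\,q_i\snd b.t,\ \ b.\,q_i\snd b.t\},\\
\Gamma_1(q_i)&=\mu t.\,p_i\rcv\{a.\,p_i\snd a.\,r\snd a.t,\ \ b.\,p_i\snd b.\,r\snd b.t\},\\
\Gamma_1(r)&=\mu t.\,q_1\rcv\{a.\,q_2\rcv a.t,\ \ b.\,q_2\rcv b.t\}.
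\end{align*}
Each pair $p_i,q_i$ uses its queues to generate the sequence
$a\,ab\,abb\,abbb\cdots$, and $r$ checks that the two sequences agree.

\begin{theorem}[Regular Global Types Are Incomplete]\label{thm:noreg}
The regular context $\Gamma_1$ is live, but it is not associated with any regular
global type.
\end{theorem}
\begin{proof}
A repeated subtree would let the two generators run out of step. See
Appendix~\ref{app:limits}.
\end{proof}

\section{A Complete Projection for Crash-Stop Failures}\label{sec:complete}

We now start from a regular global type and ask for a context that has exactly
its behaviours.

\begin{definition}[Implementability]
A complete path $\pi$ \emph{allows} a pair $((h_p)_p,K)$ if:
\begin{itemize}[leftmargin=*,itemsep=0pt]
\item $K$ is a set of unreliable roles that contains every role failing in $\pi$;
\item $h_p=\view\pi p$ for each $p\notin K$;
\item for each $p\in K$, the word $h_p$ is a finite prefix of $\view\pi p$ with
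$\out(h_p)=\out(\view\pi p)$, and it is a proper prefix unless $p$ fails in
$\pi$.
\end{itemize}
A context \emph{implements} $G$ if it is $\R$-live and the outcomes of its fair
runs are exactly the pairs allowed by complete paths of $G$. We call $G$
\emph{implementable} if some context, regular or not, implements it.
\end{definition}

The third clause lets a role crash at any time after its last output in $\pi$, as
long as it still has something to do.

\begin{definition}[Coherence and Canonical Projection]
The \emph{duty} of a $p$-point is $\End$ if the point is complete. It is $q\rcv$
if the next transmission is from $q$ to $p$. It is $q\snd M$ if the next
transmission is from $p$ to $q$ and $M$ is its set of ordinary labels. A global
type is \emph{coherent} if, for each $p$, any two $p$-points with the same view
have the same duty. The \emph{canonical projection} of a coherent regular $G$ onto
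$p$ is the local type whose finite words are the views $\view xp$ of the finite
paths $x$ of $G$.
\end{definition}

\begin{theorem}[Soundness and Completeness of Canonical Projection]\label{thm:impl}
A regular global type is implementable iff it is coherent. In that case its
canonical projections are well defined, regular and computable, and they
implement it.
\end{theorem}
\begin{proof}
Sufficiency follows from conformance. For necessity, an implementation determines
each duty from the view. See Appendix~\ref{app:impl}.
\end{proof}

\begin{theorem}[Complexity of Implementability]\label{thm:conp}
Given $\R$ and a $\mu$-term $G$, deciding whether $G$ is implementable is
coNP-complete. For terms of size $n$ with $k$ unreliable roles, the problem is
solvable in time $4^k n^{O(1)}$. It is in NL for each fixed $k$.
\end{theorem}
\begin{proof}
We search for two conflicting points. For hardness, a set of crashed roles stores
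a truth assignment. See Appendix~\ref{app:conp}.
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph*{Session Types with Crashes}
The closest work is~\cite{BHYZ25}, from which we take the crash handling
branches, the semantics of configurations and the three properties. Our theory
differs in three ways: association is necessary as well as sufficient, subtyping
may reorder messages, and projection is complete. Barwell
\emph{et al.}~\cite{BSYZ22} and Le Brun and Dardha~\cite{LD23} treat failures
bottom-up, without global types.

\paragraph*{Completeness of the Top-Down Approach}
Van Glabbeek, H\"ofner and Horne~\cite{GHH21} give a synchronous type system that
is complete for lock-freedom. They ask a role to conform to all branches of a
choice instead of computing a merge, and our slices follow that idea. Pischke and
Yoshida~\cite{PY26} obtain synchronous completeness for coinductive projection.
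They unfold a context along a round-robin schedule. We adapt this method to queues
and crashes in Theorem~\ref{thm:synth}, while Section~\ref{sec:limits} shows that
their statement does not carry over. Existential boundedness is adapted from the
theory of communicating automata~\cite{GKM07}.

\paragraph*{Asynchronous Optimisation}
Definition~\ref{def:sub} extends the subtyping of~\cite{GPPSY21}. Pischke
\emph{et al.}~\cite{PMY25} combine that subtyping with global types, and Masters
and Yoshida~\cite{MY26} give general criteria under which a projection guarantees
liveness. Our conformance proof uses no runtime global types. It rests on the
observation, going back to Kahn~\cite{Kahn74}, that a deterministic process with
blocking reads is determined by its input streams. Another way to describe more
asynchronous systems is to separate sends from receives in the global
syntax~\cite{CDG21,DGD21}. We keep the usual syntax.

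\paragraph*{Complete Projection}
Without crashes, Li \emph{et al.}~\cite{LSWZ23,LSWZ25} characterise
implementability, for the more general sender-driven choice. They require
deadlock-freedom where we require liveness. The subset construction and the
comparison of states that a role cannot distinguish come from their work. They
also prove coNP-completeness by a reduction from satisfiability. Hardness has a
different cause here: our choices are directed, and the problem is in NL when no
role can crash.

\section{Conclusion and Future Work}\label{sec:conclusion}
Under asynchrony and crash-stop failures, the live contexts are exactly those
associated with a global type. This fails if association is replaced by
projection and subtyping, or if global types must be regular. For a given regular
global type, implementability is coNP-complete.

Association is not an algorithm, and asynchronous subtyping is already undecidable
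for two reliable roles~\cite{BCZ17,LY17}. Decidable approximations of
$\leqslant_p$ would therefore be useful. We also leave open the largest sound
subtyping for an unreliable role, and the extension to roles that recover.

\appendix

\section{Proofs for Section~\ref{sec:types}}\label{app:types}

\begin{proof}[Proof of Lemma~\ref{lem:runs}]
Each role crashes at most once. Hence the fair runs are exactly the finite runs
followed by a fair crash-free continuation. In such a continuation the remaining
queues are those towards survivors, and no survivor stays at an internal choice
for ever. So $h_p$ is a branch iff the survivor $p$ does not stay at an external
choice for ever. The condition on continuations in the definition of liveness
therefore says precisely that all fair runs are successful.

Assume that they are. If a run violated safety at a role $q$, then $q$ would be
blocked throughout a fair crash-free continuation, contradicting success. So the
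context is safe, and hence live. A run that ends in a configuration without
transitions is fair, and hence successful. This gives deadlock-freedom.
\end{proof}

\section{Proofs for Section~\ref{sec:assoc}}

\subsection{Projections}\label{app:proj}

\begin{lemma}\label{lem:slice}
If $T$ is a projection of $G$ onto $p$ and $S$ is a $p$-slice, then $T$ has an
input resolution all of whose branches are branches of $\view Sp$.
\end{lemma}
\begin{proof}
Consider the finite words common to $T$ and $\view Sp$. Such a word $u$ is the
view of a unique $p$-point of $S$. In case (P1), every one-action extension of $u$
in $T$ is common. In case (P2), exactly one is. In case (P3), both types end after
$u$. So the common words form the required resolution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:proj}]
(1) Apply the definition of $\Gamma(p)\leqslant_p T_p$ to the input resolution
given by Lemma~\ref{lem:slice}.

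(2) Let $\proj_p$ be the operator on $\mu$-terms of~\cite[Def.~4.3]{BHYZ25}. Let
$\leqslant_{\rm s}$ be the usual synchronous subtyping, in which a subtype has
fewer outputs and more inputs. It contains the subtyping of~\cite{BHYZ25}, so the
hypothesis gives $T\leqslant_{\rm s}\proj_p(G)$ for $T=\Gamma(p)$. We use three
standard facts~\cite{SY19,BHYZ25}: $\leqslant_{\rm s}$ is transitive, a full merge
is a subtype of each of its arguments, and projection commutes with unfolding.

Let $x$ be a finite path in which $p$ does not fail and whose view $u$ is a word
of $T$. Let $H_x$ be the closed term that it reaches. Then
$T/u\leqslant_{\rm s}\proj_p(H_x)$, by induction on $x$: an event involving $p$ is
handled by inverting $\leqslant_{\rm s}$, and any other event by the fact about
merges. Inverting once more gives (P1), (P2), and (P3) for finite points.

An infinite $p$-point has a finite prefix $x$ after which $p$ is never involved.
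The syntax tree of $H_x$ then has a route from its root to a variable that avoids
$p$. Call a local term \emph{silent} if it has the form
$\mu t_1.\cdots\mu t_j.X$, where $j\ge0$ and $X$ is a variable or $\End$. A defined
merge with a silent argument is silent. By induction up the route, $\proj_p(H_x)$
is silent. It is closed and contractive, so it denotes $\End$. This gives (P3).
\end{proof}

The argument for (2) also applies to the coinductive full-merging projection of a
balanced global type~\cite{PMY25,PY26}. In the last step, balancedness says
directly that a role avoided by an infinite path from $H_x$ does not occur in
$H_x$, so that its projection is $\End$.

\subsection{Conformance}\label{app:conf}

Two sequences are \emph{comparable} if one is a prefix of the other.

\begin{lemma}[Determinacy]\label{lem:det}
Let $w$ and $w'$ be words of an output resolution $U$. If $\inp_r(w)$ and
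$\inp_r(w')$ are comparable for every $r$, then $w$ and $w'$ are comparable.
\end{lemma}
\begin{proof}
Two words of $U$ can first differ only by taking different labels at an external
choice from some role $r$. Their inputs from $r$ are then incomparable.
\end{proof}

Given a run, let $c_{pq}$ be $\out_q(h_p)$, followed by $\crash^\omega$ if $p$
crashes. A word $w$ of $\Gamma(q)$ is \emph{supplied} if
$\inp_p(w)\preceq c_{pq}$ for all $p$. The history $h_q$ is supplied, because
queues are FIFO and a crash is detected only on an empty queue.

\begin{lemma}[Supplied Words]\label{lem:fed}
Consider a fair run, and an output resolution $U$ of $\Gamma(q)$ that has $h_q$ as
a word. Every supplied word $w$ of $U$ is comparable with $h_q$. If $q$ survives,
then $w\preceq h_q$.
\end{lemma}
\begin{proof}
Comparability follows from Lemma~\ref{lem:det}. Suppose that $q$ survives and that
$h_q$ is a proper prefix of $w$. Consider the action of $w$ that follows $h_q$. If
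it is an output, it is enabled once $q$ has performed $h_q$. If it is an ordinary
input from $p$, then $p$ sends that message, and $q$ receives all earlier ones. If
it is $p?\crash$, then $p$ crashes, and $q$ receives all messages from $p$. In each
case the action becomes enabled after $h_q$, and $q$ never moves again. This
contradicts fairness.
\end{proof}

Fix a role $p$ and an output resolution $U$ of $\Gamma(p)$. Let $x$ be a finite
path in which $p$ does not fail and whose next transmission is from $p$ to $q$. A
label $m$ is \emph{justified} after $x$ if $U$ has a word $u\cdot q!m$ such that
\begin{equation}\label{eq:just}
u\trianglelefteq\view xp,\qquad \out_q(u)=\out_q(\view xp),\qquad
\text{and}\quad \out(u)=\out(\view xp)\ \text{ if } p\notin\R .
\end{equation}
At most one label is justified. Indeed, two such words are comparable by
Lemma~\ref{lem:det}. They have the same number of outputs to $q$ and both end with
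one, so they are equal.

A path \emph{obeys} $U$ if $p$ does not fail in it, and the label of each event
sent by $p$ is justified after the preceding prefix. Obedience is preserved by
prefixes, by limits, and by appending events sent by other roles.

\begin{lemma}[Obedient Paths]\label{lem:obey}
Let $\Gamma\assoc G$, and let the path $x$ obey an output resolution $U$ of
$\Gamma(p)$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*,itemsep=0pt]
\item If the next sender after $x$ is $p$, then some path that extends $x$ by one
event obeys $U$.
\item If $x$ is complete, then $w\lesssim_p\view xp$ for some branch $w$ of $U$.
\item If $x$ is complete and $\Gamma(p)\leqslant_p T$ for a projection $T$ onto
$p$, then $\view xp$ is a branch of $T$.
\item If $\Gamma(p)$ is itself a projection onto $p$, then $\view xp$ is a word of
$U$. It is a branch if $x$ is complete.
\end{enumerate}
\end{lemma}
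\begin{proof}
Since $p$ does not fail in $x$, some $p$-slice $S$ contains $x$. Association gives
a branch $w$ of $U$ and a complete path $\pi\in S$ with $w\lesssim_p\view\pi p$.
We claim that $x\preceq\pi$ for \emph{every} such pair. By (R1) and (R3), the
prefixes of $w$ justify all events sent by $p$ in $\pi$, so $\pi$ obeys $U$. Two
paths of $S$ can first differ only at an event sent by $p$, and there at most one
label is justified. Hence $x$ and $\pi$ are comparable. As $\pi$ is complete, the
claim follows.

The claim gives (a) and (b). For (c), apply $\Gamma(p)\leqslant_p T$ to $U$ and the
resolution $V$ of Lemma~\ref{lem:slice}. This yields a pair in which $\view\pi p$
is a branch of $T$. For (d), take $T=\Gamma(p)$ and let $w=\view\pi p$ be the
common branch of $U$ and $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conf}]
For each $p$, choose an output resolution $U_p$ of $\Gamma(p)$ that has $h_p$ as a
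word. We build $\pi$ one event at a time, so that each finite prefix $x$ satisfies
the following for all $p$ and $q$.
\begin{enumerate}[label=(I\arabic*),leftmargin=*,itemsep=0pt]
\item The labels of the events from $p$ to $q$ in $x$ form a prefix of $c_{pq}$.
\item If $p$ does not fail in $x$, then $x$ obeys $U_p$.
\item If $p$ fails in $x$, then $p$ crashes in $\rho$ and
$\out(h_p)=\out(\view xp)$.
\end{enumerate}
The empty path satisfies these. Let the next transmission after $x$ be from $p$
to $q$. The new event can affect only the statements about $p$.

If $p$ already fails in $x$, append $\tr pq\crash$. By (I3), all of $\out_q(h_p)$
already occurs in $x$, so the invariants are preserved.

Otherwise, Lemma~\ref{lem:obey}(a) gives a label $m$ of the transmission and a word
$u\cdot q!m$ of $U_p$ that satisfies~\eqref{eq:just}. By (I1) this word is
supplied. Lemma~\ref{lem:fed} leaves two cases.
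\begin{itemize}[leftmargin=*]
\item Case $u\cdot q!m\preceq h_p$. Append $\tr pq m$. Then (I2) holds by the
choice of $m$, and (I1) holds because
$\out_q(\view xp)\cdot m\preceq\out_q(h_p)$.
\item Case $h_p\preceq u$, with $p$ crashing in $\rho$. Then $p\notin\R$, so
$\out(h_p)\preceq\out(u)=\out(\view xp)$. By (I1), we also have
$\out_r(\view xp)\preceq\out_r(h_p)$ for every $r$. Comparing lengths gives
$\out(h_p)=\out(\view xp)$. The transmission has a $\crash$ branch, and appending
$\tr pq\crash$ preserves (I1) and establishes (I3).
\end{itemize}

Let $\pi$ be the resulting complete path. Invariant (I3) gives (ii), and gives (i)
for the roles that fail. Suppose that $p$ does not fail in $\pi$. By
Lemma~\ref{lem:obey}(b), some branch $w$ of $U_p$ satisfies
$w\lesssim_p\view\pi p$. By (R2) and (I1), $w$ is supplied. A branch has no proper
extension, so Lemma~\ref{lem:fed} gives $h_p\preceq w$, with equality if $p$
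survives. This proves (iii). It also gives
$\out_q(h_p)\preceq\out_q(\view\pi p)$, and (I1) gives the converse. This
proves (i).

Finally, every message sent to a survivor $q$ occurs in $\view\pi q$ by (i) and
(ii). By (iii) and (R2), $q$ receives it. So $\rho$ is successful.
\end{proof}

\subsection{Synthesis}\label{app:synth}

\begin{proof}[Proof of Theorem~\ref{thm:synth}]
\emph{Construction.} Order the roles cyclically. A state $z$ of the scheduler is a
configuration together with a pointer to a role. The scheduler picks the first
role $p$, starting at the pointer, that can send, receive or detect. It then moves
the pointer to the successor of $p$. Define $G(z)$ as follows.
\begin{itemize}[leftmargin=*,itemsep=0pt]
\item If no role can be picked, then $G(z)=\End$.
\item If $p$ is at $q\snd\{m_i.T_i\}_i$, then $G(z)=\tr pq\{m_i.G(z_i)\}_i$, where
$z_i$ results from sending $m_i$. If $p\notin\R$, add the branch $\crash.G(z')$,
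where $z'$ results from crashing $p$ instead.
\item If $p$ receives a message, leading to $z'$, then $G(z)=G(z')$.
\item If $p$ detects the crash of $q$, leading to $z'$, then
$G(z)=\tr qp\{\crash.G(z'),\ d.\End\}$, where $d$ is a fixed ordinary label.
\end{itemize}
The third clause shortens a queue, so it cannot apply infinitely often in a row.
Hence $G=G(z_0)$ is a well-defined global type, where $z_0$ is an initial state.
It is computable if $\Gamma$ is regular.

Along a path of $G$, a role has failed iff it has crashed in the current
configuration. So a path may take every branch in the second clause, but only the
$\crash$ branch in the fourth. The complete paths of $G$ thus correspond to the
maximal runs of the scheduler. These runs are fair, and hence successful by
Lemma~\ref{lem:runs}.

\emph{Association.} Fix a role $p$, an output resolution $U$ of $\Gamma(p)$ and a
$p$-slice $S$. Run the scheduler, resolving the outputs of $p$ by $U$ and all other
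transmissions by $S$. This gives a complete path $\pi\in S$ and a successful run in
which $p$ survives. So $h_p$ is a branch of $U$. We check that
$h_p\lesssim_p\view\pi p$.

Outputs are recorded when they happen, so $\out(h_p)=\out(\view\pi p)$, which is
(R1). The sequence $\inp_q(\view\pi p)$ consists of the messages sent by $q$ to
$p$, followed by $\crash$ labels. There is one such label for each detection of
$q$ by $p$, and possibly one more. By success, $\inp_q(h_p)$ consists of the same
messages, followed by one $\crash$ for each detection. This gives (R2). A message
is recorded before it is received. A detection is recorded when it happens, and
it follows the receipt of all messages on its channel. So at every moment the
current history of $p$ is $\trianglelefteq$ its current view. This gives (R3).

\emph{Regularity.} Let $\Gamma$ be regular and existentially bounded, with bound
$N$. Change the scheduler so that it does not pick a role that is about to send
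into a queue holding $N$ messages. It now has finitely many states, so $G$ is
regular. The argument above applies unchanged, provided that every maximal run
$\rho$ of the new scheduler is successful.

Let $\rho$ have histories $h_q$, and choose output resolutions $U_q$ that have them
as words. Let $\rho'$ follow $\rho$ up to its last crash, if any, and then continue
fairly without crashes, each role $q$ choosing its outputs by $U_q$. Call its
histories $h'_q$. The same roles crash in both runs, with the same histories.
Moreover, $h_q\preceq h'_q$ for all $q$, by induction along $\rho$. Indeed, when a
survivor moves in $\rho$, everything sent so far is also sent in $\rho'$. Its
extended history is thus supplied in $\rho'$, and Lemma~\ref{lem:fed} applies.

Suppose that the two outcomes differ. Take a run $\rho''$ that has the outcome of
$\rho'$ and queues bounded by $N$. Consider the first transition of $\rho''$ that
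takes a role $q$ beyond $h_q$. Then $q$ is a survivor, and every earlier action or
crash of $\rho''$ also occurs in $\rho$. If the transition is a receipt, the
message is sent in $\rho$. If it is a detection, the sender crashes in $\rho$
after sending the same messages. If it is a send to $r$, then either $r$ crashes
in $\rho$, or $r$ receives in $\rho$ at least as many messages from $q$ as it had
received at that moment of $\rho''$. In each case, from some point of $\rho$
onwards, $q$ can always be picked but never moves. This is impossible in a maximal
round-robin run. So $\rho$ has the outcome of the fair run $\rho'$, and is
successful.
\end{proof}

\section{Proofs for Section~\ref{sec:limits}}\label{app:limits}

All roles are reliable here, so no path contains $\crash$, and (R2) is an equality
whenever $w'$ is a view.

\begin{proof}[Proof of Theorem~\ref{thm:noproj}]
In a fair run, $s$ sends $i$ to $p$ and $j$ to $q$, where $ij\in\{00,01,10\}$. At
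least one of $p$ and $q$ then sends first, and the run is successful. So
$\Gamma_0$ is live.

Suppose that $G$ has projections as in the statement. Then $\Gamma_0\assoc G$ by
Proposition~\ref{prop:proj}(1). For each $ij$, let $\pi_{ij}$ be the path built in
the proof of Theorem~\ref{thm:conf} for a fair run with these choices. It contains
exactly one event $\tr pq a$ and one event $\tr qp b$, and both appear in the views
of $p$ and of $q$. By (I2) and Lemma~\ref{lem:obey}(c), $\view{\pi_{ij}}p$ is a
branch of $T_p$, and $\view{\pi_{ij}}q$ is a branch of $T_q$.

Two distinct branches of one local type first differ at a choice, so they differ
in some $\inp_r$ or some $\out_r$. Role $p$ has the same history in the runs $00$
and $01$. By (R1) and (R2), it follows that
$\view{\pi_{00}}p=\view{\pi_{01}}p$. In the same way,
$\view{\pi_{00}}q=\view{\pi_{10}}q$.

In the run $01$, role $q$ receives $a$ before it sends $b$. By (R3), $a$ precedes
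$b$ in $\pi_{01}$. The view of $p$ then shows that $a$ precedes $b$ in $\pi_{00}$.
In the run $10$, role $p$ receives $b$ before it sends $a$, so $b$ precedes $a$ in
$\pi_{10}$. The view of $q$ then shows that $b$ precedes $a$ in $\pi_{00}$. This is
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noreg}]
Let $f$ be the morphism with $f(a)=ab$ and $f(b)=b$. The equation
$\sigma=a\cdot f(\sigma)$ has no finite solution, by length. Its only infinite
solution is $\sigma=a\,ab\,abb\,abbb\cdots$, since the first $n$ letters of a
solution determine the first $n+1$. This sequence is not ultimately periodic.

In a fair run, $p_i$ and $q_i$ receive all messages sent to them. The stream from
$p_i$ to $q_i$ therefore satisfies the equation, and $q_i$ sends $\sigma$ to $r$.
So $r$ reads two equal infinite streams, and the run is successful. Hence
$\Gamma_1$ is live.

Suppose that $\Gamma_1\assoc G$ with $G$ regular. Each type of $\Gamma_1$ is its
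own unique output resolution, so we may speak of a path obeying a role.
Lemma~\ref{lem:obey}(b), with (R1) and (R2), gives two facts.
\begin{enumerate}[label=(\arabic*),leftmargin=*,itemsep=0pt]
\item In a complete path that obeys $p_i$ and $q_i$, the stream from $q_i$ to $r$
satisfies the equation, and so equals $\sigma$.
\item In every complete path, the streams from $q_1$ and from $q_2$ to $r$ are
equal. (Every path obeys $r$, because $r$ has no outputs: by
Lemma~\ref{lem:obey}(a), it is never the next sender.)
\end{enumerate}
By Lemma~\ref{lem:obey}(a), some complete path obeys all roles. By (1), it has
infinitely many events from $q_1$ to $r$. As $G$ is regular, it has two prefixes
$x$ and $y$ that reach the same subtree and contain $k$ and $l$ such events, with
$k<l$.

We build a common continuation $\tau$, one event at a time, so that $x\tau$ obeys
$p_1$ and $q_1$, and $y\tau$ obeys $p_2$ and $q_2$. The two paths always have the
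same next transmission. If its sender is $p_1$ or $q_1$, apply
Lemma~\ref{lem:obey}(a) to the first path. Otherwise apply it to the second. Append
the resulting event to both. In the limit, both paths are complete.

Let $\zeta$ be the stream from $q_1$ to $r$ in $\tau$. By (1) for $x\tau$, the
sequence $\zeta$ is $\sigma$ without its first $k$ letters. By (1) and (2) for
$y\tau$, it is also $\sigma$ without its first $l$ letters. So $\sigma$ is
ultimately periodic, a contradiction.
\end{proof}

\section{Proofs for Section~\ref{sec:complete}}

\subsection{Canonical Projection}\label{app:impl}

\begin{lemma}[Replay]\label{lem:replay}
Let $x$ be a path, and let $K$ be a set of unreliable roles that contains those
failing in $x$. For $p\notin K$, let $h_p=\view xp$. For $p\in K$, let $h_p$ be a
finite prefix of $\view xp$ that contains all its outputs. Suppose that each $h_p$
is a word of $\Gamma(p)$, and that $\Gamma(p)/h_p\ne\End$ for $p\in K$. Then some
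run of $\Gamma$ has outcome $((h_p)_p,K)$.
\end{lemma}
\begin{proof}
Crash each $p\in K$ as soon as it has performed $h_p$, and treat the events of $x$
in order. At an ordinary event the sender has not yet crashed. It sends, and the
receiver receives at once unless it has crashed. All remaining queues are thus
empty between events. At a $\crash$ event the sender has already crashed, and the
receiver detects this unless it has crashed too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:impl}]
\emph{The canonical projection exists.} Let $G$ be coherent, and let $u$ be the
view for $p$ of a finite path. Then $u$ is the view of a $p$-point, and every
one-action extension of $u$ arises from such a point. These points have a common
duty. If it is $\End$, there is no extension. If it is $q\snd M$, the extensions are
the actions $q!m$ with $m\in M$. If it is $q\rcv$, they form a finite non-empty set
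of inputs from $q$. So the views form a local type $\Gamma(p)$, and this type
satisfies (P1)--(P3).

The finite paths of $G$ are generated by a finite automaton. Its states $(H,F)$
consist of a subtree and the set of roles that have failed. Remove the events at
which $p$ fails, erase the events that do not involve $p$, and determinise. This
computes $\Gamma(p)$ and shows that it is regular.

\emph{It implements $G$.} By Proposition~\ref{prop:proj}(1) and
Theorem~\ref{thm:main}, $\Gamma$ is associated with $G$ and is $\R$-live. Given a
fair run, take $\pi$ and the $U_p$ from the proof of Theorem~\ref{thm:conf}. We show
that $\pi$ allows the outcome of the run.

If $p$ does not fail in $\pi$, then $\view\pi p$ is a supplied branch of $U_p$, by
(I1) and Lemma~\ref{lem:obey}(d). By Lemma~\ref{lem:fed}, $h_p\preceq\view\pi p$,
with equality if $p$ survives. If $p$ crashes, the prefix is proper, because $h_p$
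is then finite and does not lead to $\End$.

If $p$ fails in $\pi$, let $x$ be the prefix before the first $\crash$ event sent
by $p$. By (I1) and Lemma~\ref{lem:obey}(a,d), some $(\view xp)\cdot q!m$ is a
supplied word of $U_p$. By Theorem~\ref{thm:conf}(i), it is not a prefix of $h_p$.
Hence $h_p\preceq\view xp=\view\pi p$. In both cases, the remaining requirements
follow from Theorem~\ref{thm:conf}(i,ii).

Conversely, let a complete path $\pi$ allow $((h_p)_p,K)$. Each $h_p$ is a word of
$\Gamma(p)$. For $p\in K$, the word $h_p$ has an extension in $\Gamma(p)$, because
it is a proper prefix of $\view\pi p$ or the view of a point whose next sender is
$p$. So Lemma~\ref{lem:replay} gives a run with this outcome. Every survivor
performs a branch, by (P3), and hence the run is fair.

\emph{Coherence is necessary.} Let $\Gamma$ be any implementation of $G$. A complete
path $\pi$ allows the pair in which $K$ is the set of failing roles and
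$h_r=\view\pi r$ for all $r$. This pair is therefore the outcome of a successful
run. So $\view\pi r$ is a branch of $\Gamma(r)$ if $r$ does not fail, and otherwise
it is a word that does not lead to $\End$.

Let $x$ be a $p$-point with view $u$. Apply this observation to the complete
extensions of $x$. If the duty is $\End$, then $\Gamma(p)/u=\End$. If it is $q\rcv$,
then $\Gamma(p)/u$ is an external choice from $q$. If it is $q\snd M$, then
$\Gamma(p)/u$ is an internal choice towards $q$ whose labels include $M$. It
remains to show that each label $m$ of this choice is in $M$, for then $u$
determines the duty.

By the same observation, Lemma~\ref{lem:replay} applies to $x$, with $K$ the set of
failing roles and $h_r=\view xr$ for all $r$. Take the resulting finite run, let
$p$ send $m$, and extend to a fair run. Some complete path $\pi'$ allows its
outcome. So the outputs of each role $r$ in this run are exactly
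$\out(\view{\pi'}r)$.

Put $x'=x\cdot(\tr pq m)$. We show by induction that each prefix of $x'$ is a prefix
of $\pi'$. Let $y\ne x'$ be a common prefix, and let $r$ be the next sender. If $x'$
continues with an ordinary label, then the corresponding action is the output of
$r$ that follows $\out(\view yr)$ in the run. So $\pi'$ continues with the same
label. If $x'$ continues with $\crash$, then $r$ has no further output in the run,
so $\pi'$ also continues with $\crash$. Hence $x'$ is a path, and $m\in M$.
\end{proof}

\subsection{Complexity}\label{app:conp}

\begin{proof}[Proof of Theorem~\ref{thm:conp}]
By Theorem~\ref{thm:impl}, it suffices to consider coherence.

\emph{Upper bounds.} Fix $p$, and take the automaton above on the states $(H,F)$
with $p\notin F$. It has at most $n2^k$ states. Give a state the duty of the root of
$H$ if that root involves $p$. Give it the duty $\End$ if, by events that do not
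involve $p$, it can reach $\End$ or a cycle of such events. Now form the graph on
pairs of states. One component may move alone by an event that does not involve
$p$, and both may move together by events with the same view for $p$.

Coherence fails at $p$ iff a pair of states with two different duties is reachable
from the initial pair. The graph has at most $n^24^k$ vertices. This gives the time
bound, and membership in $\mathrm{coNL}=\mathrm{NL}$ for fixed $k$. Along any walk
the two sets of failed roles only grow, so a simple walk has at most $(2k+1)n^2$
vertices. Witnesses for the duty $\End$ are short for the same reason. Incoherence
thus has certificates of polynomial size, and the problem is in coNP.

\emph{Lower bound.} Let $\varphi$ be a formula in conjunctive normal form, with
variables $1,\dots,v$ and clauses $C_1,\dots,C_e$. Take two reliable roles $o$ and
$r$, and an unreliable role for each of the literals $\ell_1,\dots,\ell_{2v}$. Write
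$|\ell|$ for the variable of the literal $\ell$, and $\langle m\rangle$ for
$\tr or m$. A choice of $o$ that is announced to all literals is abbreviated as
\[
\lb{choose}\{m_i.G_i\}_i=
\tr o{\ell_1}\{m_i.\,\tr o{\ell_2}m_i.\cdots\tr o{\ell_{2v}}m_i.G_i\}_i .
\]
Define the following term, which has polynomial size:
\begin{align*}
G_\varphi&=\lb{choose}\{\lb{left}.\langle a_1\rangle.\cdots\langle a_v\rangle.
\langle c_1\rangle.\cdots\langle c_e\rangle.\langle\lb{done}\rangle.
\langle\lb{extra}\rangle.\End,\ \ \lb{right}.L\},\\[1mm]
L&=\mu t.\,\lb{choose}\left\{
\begin{array}{ll}
\lb{quit}.\langle\lb{done}\rangle.\End,\\
\lb{kill}_\ell.\,\tr{\ell}{o}\{\lb{ok}.\langle\lb{skip}\rangle.t,\ \crash.\langle a_{|\ell|}\rangle.t\}
&\text{for each literal }\ell,\\
\lb{test}_{j,\ell}.\,\tr{\ell}{o}\{\lb{ok}.\langle c_j\rangle.t,\ \crash.\langle\lb{skip}\rangle.t\}
&\text{for each } j \text{ and }\ell\in C_j
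\end{array}\right\}.
\end{align*}
Role $o$ takes part in every event, so its view determines the path and the duty.
The duty of a literal $\ell$ is determined by the last action in its view. It is
$\End$ after $\lb{left}$ or $\lb{quit}$. It is $o\snd\{\lb{ok}\}$ after
$\lb{kill}_\ell$ or $\lb{test}_{j,\ell}$. Otherwise it is $o\rcv$.

Role $r$ receives exactly one message in each iteration of $L$. Its duty is $\End$
after $\lb{extra}$, and it is $o\rcv$ if its view ends with neither $\lb{done}$ nor
$\lb{extra}$. After $\lb{done}$, its duty is $o\rcv$ in the left branch and $\End$ in
the right branch. So $G_\varphi$ is incoherent iff some path of $L$ sends $r$ the
sequence
\[
a_1\cdots a_v\,c_1\cdots c_e\,\lb{done}.
\]
In such a path, the first $v$ iterations make exactly one literal of each variable
fail, and every such selection is possible. Iteration $v+j$ needs the label
$\lb{ok}$ from a literal of $C_j$, which is possible iff some literal of $C_j$ has
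not failed. Read the literals that have not failed as true. Then the path exists
iff $\varphi$ is satisfiable. Hence $G_\varphi$ is implementable iff $\varphi$ is
unsatisfiable.
\end{proof}

\end{document}
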